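\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate,hyperref}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\E{{\mathbb E}}
\def\P{{\mathcal P}}
\def\M{{\mathcal M}}
\def\C{{\mathcal C}}
\def\F{{\mathcal F}}
\def\G{{\mathcal G}}
\def\K{{\mathcal K}}
\def\Rad{{\mathfrak R}}
\def\BL{{\mathrm{BL}}}
\def\dd{{\mathsf d}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}

\title[Non-exponential Sanov theorems without convexity]{Non-exponential Sanov theorems without convexity: BSDEs, Hamilton--Jacobi equations and sharp rates}
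\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We remove the convexity assumption from the non-exponential Sanov theorem of Backhoff-Veraguas, Lacker and Tangpi. For a generator of arbitrary shape and growth, and a uniformly continuous functional of the empirical measure, the rescaled backward stochastic differential equations converge almost surely and uniformly in time. The limit is the unique solution of a Hamilton--Jacobi equation on sub-probability measures. All bounded continuous functionals are allowed under a star-shapedness condition, which covers convex, concave and Lipschitz generators. Some such condition is needed: for the generator $\frac12(z_1^2-z_2^2)$ we construct a bounded continuous functional for which there is no limit. For Lipschitz functionals we find the optimal rates of convergence.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

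Cut a Brownian path into $n$ pieces, rescale each piece to a standard Brownian motion, and let $L_n$ be the empirical measure of the pieces. Backhoff-Veraguas, Lacker and Tangpi \cite{BLT} proved that a backward stochastic differential equation (BSDE) with terminal value $F(L_n)$ and a suitably rescaled \emph{convex} generator has a deterministic limit, of the form $\sup_Q(F(Q)-\alpha(Q))$. For the generator $\frac12|z|^2$ this is Sanov's theorem. Their proof, like the abstract theorem of Lacker \cite{Lacker} on which it rests, goes through convex duality, and the form of the limit already presupposes convexity. In this paper we determine what happens without it.

Our first result is that the limit exists for every generator which is continuous in $z$ and integrable in time, provided $F$ is uniformly continuous. In general there is no rate function. Its role is taken by a first-order equation on measures, or equivalently by a deterministic zero-sum game. For a class of generators which includes the convex ones, continuity of $F$ suffices. The convergence is uniform in time, which proves in particular a conjecture from \cite[Section 2.2]{BLT}. The argument is abstract, and it removes convexity from \cite[Theorem 1.1]{Lacker} as well.

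Our second result is quantitative. For Lipschitz $F$ and locally Lipschitz generators the error is of order $(\log n)^{-1/2}$. If $F$ depends only on the time-one marginal, it is of the order familiar from optimal matching in $\R^d$. These orders are optimal, and they appear to be new even for convex generators.

Our third result is that the literal extension of the theorem of \cite{BLT} to non-convex generators is false. It is enough to change one sign in the generator $\frac12(z_1^2+z_2^2)$ of Sanov's theorem: there is then a bounded continuous $F$ for which the values oscillate.

The extensions of \cite{Lacker,BLT} known to us keep convexity; see Eckstein \cite{Eckstein} for Markov chains and Bayraktar and Keller \cite{BayKel} for the Schilder-type theorem. For averages of vectors in $\R^d$, limit theorems and rates under sublinear and convex expectations are given in \cite{FPSS,BK,BJKL}. The closest non-convex result is due to Li and Hu \cite{LiHu}. They prove laws of large numbers and central limit theorems in $\R^d$, for Lipschitz test functions and without rates, under a nonlinear expectation dominated by a sublinear one. Optimal rates for the usual particle approximation of mean field control, which is a different scheme from the one studied here, are obtained in \cite{DDJ,Munoz}.

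We borrow several ideas. Our notion of solution adapts the minimax solutions of Subbotin \cite{Subbotin}. The passage between Hamilton--Jacobi equations, differential games and repeated games is classical in finite dimensions \cite{ES,Vieille}. We estimate errors by doubling variables, following Crandall and Lions \cite{CL}. Since our norms on measures are not smooth, we replace their quadratic penalty by the value function of a martingale problem, in the spirit of Burkholder \cite{Burkholder} and of the use of his method in online learning \cite{FRS}. The error is then bounded by a sequential Rademacher complexity, a notion due to Rakhlin, Sridharan and Tewari, who also related it to approachability in Banach spaces \cite{RST1,RST2}.

\section{Setting and main results}\label{sec:setting}

Let $W$ be the coordinate process on $\C=C([0,1];\R^d)$, which carries the supremum norm. Let $P$ be Wiener measure and $(\F_t)$ the completed filtration of $W$. Statements of \cite{BLT} are numbered as in its arXiv version.

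For a complete separable metric space $(E,\dd)$, let $B_R=B_R(E)$ be the set of $R$-Lipschitz functions bounded by $R$, and let $\BL(E)=\bigcup_RB_R$. Each $B_R$ is compact and metrizable for pointwise convergence. For a finite signed measure $\mu$ we write $\la\varphi,\mu\ra=\int\varphi\,d\mu$. A \emph{test class} is a set $\G\subset B_1$ containing the constant $1$, and we put
\[
\|\mu\|_\G:=\sup_{\varphi\in\G}|\la\varphi,\mu\ra|,\qquad \|\mu\|_*:=\|\mu\|_{B_1}.
\]
Let $\P(E)$ and $\M=\M(E)$ be the sets of probability and sub-probability measures, and write $|m|=m(E)$. The norm $\|\cdot\|_*$ metrizes weak convergence on $\M$. Uniform and Lipschitz continuity refer to this norm unless we say otherwise.

Our standing assumption on the generator $H:[0,1]\times\R^d\to\R$ is:
\begin{itemize}
\item[(A)] $H$ is measurable, continuous in $z$, and $\|H\|_r:=\int_0^1\sup_{|z|\le r}|H(t,z)|\,dt<\infty$ for all $r\ge0$.
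\end{itemize}
By Lemma \ref{lem:exist}, for every $\xi\in\BL(\C)$ the BSDE
\begin{equation}\label{eq:bsde}
dY(t)=-H(t,Z(t))\,dt+Z(t)\,dW(t),\qquad Y(1)=\xi,
\end{equation}
has exactly one solution $(Y^\xi,Z^\xi)$ with $Z^\xi$ bounded, and $Y^\xi$ is increasing in $\xi$. We set
\[
\rho^H(\xi):=Y^\xi(0).
\]
For $\xi\in C_b(\C)$, we call an adapted process $Y$ a \emph{generalized solution} of \eqref{eq:bsde} if a.s.\ $Y^{\xi'}\le Y\le Y^{\xi''}$ on $[0,1]$ whenever $\xi'\le\xi\le\xi''$ and $\xi',\xi''\in\BL(\C)$. One example is $\sup_jY^{\xi_j}$, where $\xi_j$ is the largest $j$-Lipschitz minorant of $\xi$. By the comparison theorems, the usual solutions of Lipschitz BSDEs and of quadratic BSDEs \cite{Kob} are generalized solutions. So are the minimal supersolutions used in \cite{BLT}; see Lemma \ref{lem:convex}.

When $F$ is not uniformly continuous we use the following condition:
\begin{itemize}
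\item[(S)] There are $\kappa\in\{-1,0,1\}$ and $\bar H$ satisfying (A) such that, for all $t,z,z'$ and $\theta\in(0,1)$,
\[
H(t,(1-\kappa\theta)z+\theta z')\le(1-\kappa\theta)H(t,z)+\theta\bar H(t,z').
\]
\end{itemize}
It holds with $\kappa=1$ if $H$ is convex in $z$, and more generally if $H$ is an infimum of convex generators with a common majorant $\bar H$ satisfying (A); compare the star-shaped risk measures of \cite{Star}. It holds with $\kappa=-1$ and $\bar H(t,z)=-H(t,-z)$ if $H$ is concave. It holds with $\kappa=0$ and $\bar H=\Lambda|z|$ if $H$ is $\Lambda$-Lipschitz.

\subsection{Limit theorems}

Given $\rho:\BL(E)\to\R$ and $F\in C_b(\P(E))$, the limiting equation is
\begin{equation}\label{eq:HJ}\tag{HJ}
\rho\Big(\frac{\delta u}{\delta m}(m,\cdot)\Big)=0\quad\text{if }|m|<1,\qquad u=F\quad\text{on }\P(E).
\end{equation}
The mass $|m|$ plays the role of time. To give \eqref{eq:HJ} a meaning, define for $0<h\le1-|m|$
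\begin{align*}
\overline T_hv(m)&:=\inf_{\varphi\in\BL(E)}\ \sup_{Q\in\P(E)}\big\{v(m+hQ)+h(\rho(\varphi)-\la\varphi,Q\ra)\big\},\\
\underline T_hv(m)&:=\sup_{\varphi\in\BL(E)}\ \inf_{Q\in\P(E)}\big\{v(m+hQ)+h(\rho(\varphi)-\la\varphi,Q\ra)\big\}.
\end{align*}
A bounded function $v:\M\to\R$ is a \emph{subsolution} if $v\le F$ on $\P(E)$ and $v(m)\le\overline T_hv(m)$ for all such $m$ and $h$. It is a \emph{supersolution} if $v\ge F$ on $\P(E)$ and $v(m)\ge\underline T_hv(m)$ for all such $m$ and $h$. A \emph{solution} is both. If a solution satisfies $u(m+hQ)=u(m)+h\la\varphi,Q\ra+o(h)$ uniformly in $Q$, with $\varphi\in\BL(E)$, then these inequalities give $\rho(\varphi)=0$, in agreement with \eqref{eq:HJ}.

As in \cite{BLT}, let
\[
W_{(n,k)}(t):=\sqrt n\Big(W\Big(\frac{k-1+t}n\Big)-W\Big(\frac{k-1}n\Big)\Big),\qquad L_n:=\frac1n\sum_{k=1}^n\delta_{W_{(n,k)}}.
\]
The generator $H_n(t,z):=H(nt-\lfloor nt\rfloor,\sqrt n\,z)$ satisfies (A), and we study
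\begin{equation}\label{eq:bsden}
dY_n(t)=-H_n(t,Z_n(t))\,dt+Z_n(t)\,dW(t),\qquad Y_n(1)=F(L_n).
\end{equation}

\begin{theorem}\label{th:main}
Let $H$ satisfy (A) and let $F\in C_b(\P(\C))$. Assume that $F$ is uniformly continuous or that $H$ satisfies (S). Then \eqref{eq:HJ} with $\rho=\rho^H$ has a unique solution $u$, which is continuous, and any generalized solutions $Y_n$ of \eqref{eq:bsden} satisfy
\[
\lim_{n\to\infty}\ \sup_{t\in[0,1]}|Y_n(t)-u(tP)|=0\quad\text{a.s.}
\]
In particular $Y_n(0)\to u(0)$. Moreover, with $\varphi_i$ ranging over $\BL(\C)$ and $Q_i$ over $\P(\C)$,
\begin{equation}\label{eq:game}
u(0)=\inf_{N\ge1}\ \inf_{\varphi_1}\sup_{Q_1}\cdots\inf_{\varphi_N}\sup_{Q_N}\bigg\{F\Big(\frac1N\sum_{i=1}^NQ_i\Big)+\frac1N\sum_{i=1}^N\big(\rho(\varphi_i)-\la\varphi_i,Q_i\ra\big)\bigg\}.
\end{equation}
\end{theorem}

The game simplifies if either $H$ or $F$ is convex. We recall the assumption of \cite{BLT} on a cost function $g:[0,1]\times\R^d\to\R\cup\{\infty\}$:
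\begin{itemize}
\item[(TI)] $g$ is measurable and bounded below, and $g(t,q)/|q|\to\infty$ as $|q|\to\infty$, uniformly in $t$. Each $g(t,\cdot)$ is convex, proper and lower semicontinuous. The relative interior $\mathcal R$ of its domain contains $0$ and does not depend on $t$, and $\sup_{q\in\mathcal R,|q|\le r}g(\cdot,q)$ is integrable for all $r$.
\end{itemize}
Let $g^*$ be the convex conjugate of $g$ in $q$. For $Q\ll P$ with Girsanov drift $q^Q$, put $\alpha^g(Q):=\E^Q\int_0^1g(t,q^Q(t))\,dt$.

\begin{corollary}\label{cor:formulas}
Let $F\in C_b(\P(\C))$.
\begin{enumerate}[(i)]
\item Let $g$ satisfy (TI), let $H=g^*$, and let $Y_n$ be the minimal supersolution of \eqref{eq:bsden} in the sense of \cite{BLT}. Then a.s., uniformly in $t\in[0,1]$,
\[
Y_n(t)\to\sup_{Q\ll P,\ \alpha^g(Q)<\infty}\big\{F(tP+(1-t)Q)-(1-t)\alpha^g(Q)\big\}.
\]
\item In Theorem \ref{th:main}, suppose $F$ is convex and let $F^*(\varphi):=\sup_Q(\la\varphi,Q\ra-F(Q))$. Then
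\[
u(tP)=\sup_{\varphi\in\BL(\C)}\big\{t\la\varphi,P\ra+(1-t)\rho^H(\varphi)-F^*(\varphi)\big\}.
\]
\end{enumerate}
\end{corollary}

At $t=0$, part (i) is the Sanov-type limit of \cite[Theorem 2.2]{BLT}. Convergence of $Y_n(\lfloor nt\rfloor/n)$ for fixed $t$ is \cite[Theorem 2.4]{BLT}, and convergence of $Y_n(t)$ is the conjecture mentioned above. Part (ii) is a version of Hopf's formula; see \cite{BE} for finite dimensions.

\begin{remark}
A rate function cannot exist for non-convex $H=H(z)$. Indeed, for $F=\la\varphi,\cdot\ra$ the limit is $\rho^H(\varphi)$. If it always had the form $\sup(F-I)$, then $\rho^H$ would be convex. Lemma \ref{lem:stab} gives $H(z)=\lim_j\rho^H(z\cdot p_j(W(1)))$, with $p_j$ the projection on the ball of radius $j$, so $H$ would be convex too.
\end{remark}

\subsection{Rates of convergence}

We consider two test classes, each with its rate $r_n$:
\begin{enumerate}[(a)]
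\item $\G=B_1(\C)$, with $r_n=(\log n)^{-1/2}$;
\item $\G=\{\varphi(W(1)):\varphi\in B_1(\R^d)\}$, with $r_n=n^{-1/2}$ if $d=1$, $r_n=(n^{-1}\log n)^{1/2}$ if $d=2$, and $r_n=n^{-1/d}$ if $d\ge3$.
\end{enumerate}
Case (b) is that of the concatenated PDEs in \cite[Section 6]{BLT}.

\begin{theorem}\label{th:rates}
Let $H$ satisfy (A) and be Lipschitz in $z$ on bounded sets, uniformly in $t$. In case (a) or (b), let $F$ be $L$-Lipschitz for $\|\cdot\|_\G$. Then, with $C=C(H,L,d)$,
\[
|Y_n(0)-u(0)|\le\E\sup_{t\in[0,1]}|Y_n(t)-u(tP)|\le Cr_n,\qquad n\ge2.
\]
Conversely, in case (a), and in case (b) with $d\ge3$, for \emph{every} such $H$ there is such an $F$ with $\liminf_n(Y_n(0)-u(0))/r_n>0$. In case (b) with $d\le2$ this holds for $H=0$.
\end{theorem}

The upper bounds are instances of an estimate with explicit constants for arbitrary test classes, Proposition \ref{pr:lip}. For example, let $F(Q)=\Phi(\int\pi\,dQ)$, where $\pi$ is a $1$-Lipschitz map from $\C$ to the unit ball of a Hilbert space and $\Phi$ is $L$-Lipschitz. Then for every $H$ satisfying (A),
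\begin{equation}\label{eq:hilbert}
|Y_n(0)-u(0)|\le9L/\sqrt n .
\end{equation}

\subsection{A quadratic generator for which there is no limit}

Theorem \ref{th:main} becomes false if both of its alternative hypotheses are dropped.

\begin{theorem}\label{th:counter}
Let $d=2$ and $H(z)=\frac12(z_1^2-z_2^2)$. There is a locally Lipschitz $F:\P(\C)\to[-1,1]$ such that any generalized solutions of \eqref{eq:bsden}, in particular the unique bounded solutions of \cite{Kob}, satisfy
\[
\liminf_{n\to\infty}Y_n(0)\le-\tfrac12,\qquad\limsup_{n\to\infty}Y_n(0)\ge\tfrac12.
\]
\end{theorem}

We do not claim that (S) is the weakest condition which rules this out.

\subsection{Outline of the proofs}

Sections \ref{sec:comp} and \ref{sec:abstract} are set on a general metric space. The former contains the key estimate, and the latter the abstract limit theorem. We return to Wiener space in Section \ref{sec:bsde} to prove Theorem \ref{th:main} and Corollary \ref{cor:formulas}. Theorems \ref{th:rates} and \ref{th:counter} are proved in Sections \ref{sec:rates} and \ref{sec:counter}. The facts we need about BSDEs are in the appendix.

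\section{A quantitative comparison principle}\label{sec:comp}

Let $(E,\dd)$ be complete and separable. We call $\rho:\BL(E)\to\R$ \emph{admissible} if it is increasing, satisfies $\rho(\varphi+c)=\rho(\varphi)+c$ for $c\in\R$, and is continuous on each $B_R$ for pointwise convergence. Fix such a $\rho$. The first two properties give
\begin{equation}\label{eq:mono}
\inf(\varphi-\psi)\le\rho(\varphi)-\rho(\psi)\le\sup(\varphi-\psi).
\end{equation}
We fix any extension of $\rho$ to all bounded functions which keeps these two properties, for instance $\varphi\mapsto\inf\{\rho(\psi):\varphi\le\psi\in\BL(E)\}$. The choice matters only for non-Lipschitz $F$.

\subsection{The discrete equation}

Let $\M_n:=\{m\in\M:n|m|\in\Z\}$. Define $u_n=u_n^F$ on $\M_n$ by $u_n=F$ on $\P(E)$ and
\begin{equation}\label{eq:scheme}
u_n(m):=\frac1n\,\rho\big(x\mapsto n\,u_n(m+\delta_x/n)\big),\qquad|m|<1.
\end{equation}
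Thus $u_n(0)$ is the iterate denoted $\frac1n\rho_n(nF\circ L_n)$ in \cite{Lacker,BLT}. By \eqref{eq:mono} and induction, $F\mapsto u_n^F$ is increasing and commutes with adding constants, and $|u_n|\le\|F\|_\infty+|\rho(0)|$. Likewise, if $F$ is $L$-Lipschitz, then so is $u_n$ on each set $\{|m|=k/n\}$.

For an integer $a\ge1$, an \emph{$a$-subsolution} is a bounded $v:\M_a\to\R$ with $v\le F$ on $\P(E)$ and $v\le\overline T_{1/a}v$ elsewhere. We define \emph{$a$-supersolutions} symmetrically. The function $u_a$ is both: apply \eqref{eq:mono} in \eqref{eq:scheme}, and let $Q$ run over Dirac masses. Iterating with a fixed $\varphi$ and using convexity of $\P(E)$, we see that an $a$-subsolution $v$ and an $a$-supersolution $w$ satisfy
\begin{equation}\label{eq:iter}
v(m)\le\overline T_{j/a}v(m),\qquad w(m)\ge\underline T_{j/a}w(m),\qquad1\le j\le a(1-|m|).
\end{equation}

\subsection{The penalty function}

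Let $\emptyset\ne\K\subset\P(E)$ and $\eta\ge0$. We say that $(\K,\eta)$ \emph{dominates $\rho$ on $B_R$} if
\[
\rho(\varphi)-\rho(\psi)\le\eta+\sup_{Q\in\K}\la\varphi-\psi,Q\ra,\qquad\varphi,\psi\in B_R.
\]
The pair $(\P(E),0)$ always does. For a test class $\G$, define the sequential Rademacher complexity
\[
\Rad_n(\G,\K):=\sup\ \E\Big\|\frac1n\sum_{k=1}^n\epsilon_k\delta_{X_k}\Big\|_\G .
\]
The supremum is over random sequences $(X_k,\epsilon_k)_{k\le n}$ such that, conditionally on the preceding pairs, $X_k$ has a law in $\K$ and $\epsilon_k$ is an independent uniform sign.

\begin{lemma}\label{lem:finite}
\begin{enumerate}[(i)]
\item For all $R,\eta>0$ there is a finite $K\subset E$ such that $(\P(K),\eta)$ dominates $\rho$ on $B_R$.
\item For every finite nonempty $K\subset E$,
\[
\Rad_n(\G,\K)\le\sqrt{\#K/n}+\sup_{Q\in\K}\la\dd(\cdot,K)\wedge2,Q\ra .
\]
\end{enumerate}
\end{lemma}

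\begin{proof}
(i) Let $K_j$ consist of the first $j$ points of a dense sequence. If the claim fails, there are $\varphi_j,\psi_j\in B_R$ with $\rho(\varphi_j)-\rho(\psi_j)>\eta+\max_{K_j}(\varphi_j-\psi_j)$. Pointwise limits along a subsequence satisfy $\rho(\varphi)-\rho(\psi)\ge\eta+\sup(\varphi-\psi)$, contrary to \eqref{eq:mono}.

(ii) Let $p:E\to K$ be a Borel nearest-point map. Replacing $X_k$ by $p(X_k)$ costs at most the second term. The resulting seminorm is at most $\sum_{y\in K}|S_y|$, where $S_y=\frac1n\sum_k\epsilon_k1_{\{p(X_k)=y\}}$. Orthogonality of martingale increments gives $\sum_y\E S_y^2=1/n$, and we conclude by Cauchy--Schwarz.
\end{proof}

\begin{lemma}\label{lem:penalty}
Write $\Rad_n=\Rad_n(\G,\K)$. There is a convex function $\Psi$ on finite signed measures, $1$-Lipschitz for $\|\cdot\|_\G$, such that $\|\mu\|_\G\le\Psi(\mu)\le\|\mu\|_\G+\Rad_n$ and
\begin{equation}\label{eq:second}
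n\int\big[\Psi(\mu+\delta_x/n)+\Psi(\mu-\delta_x/n)-2\Psi(\mu)\big]\,Q(dx)\le2\Rad_n
\end{equation}
for all $\mu$ and all $Q\in\K$.
\end{lemma}

\begin{proof}
Put $V_0=\|\cdot\|_\G$ and
\[
V_{k+1}(\mu):=\sup_{Q\in\K}\int\tfrac12\big[V_k(\mu+\delta_x/n)+V_k(\mu-\delta_x/n)\big]\,Q(dx).
\]
By induction each $V_k$ is convex and $1$-Lipschitz, so the integrands are bounded and continuous. Convexity gives $V_{k+1}\ge V_k$.

For fixed $Q$ the integral is $1$-Lipschitz in $\mu$. Hence a $\delta$-optimal $Q$ for $V_{n-k}$ at $\mu=\frac1n\sum_{i\le k}\epsilon_i\delta_{x_i}$ can be chosen constant on the cells of a countable Borel partition of $(E\times\{\pm1\})^k$. Use these choices as the conditional laws of $X_{k+1}$ and let $\delta\downarrow0$. This shows $V_n(0)\le\Rad_n$, and therefore $V_n\le V_0+\Rad_n$.

Now take $\Psi:=\frac1n\sum_{k=0}^{n-1}V_k$. The left side of \eqref{eq:second} is at most $2\sum_{k<n}(V_{k+1}-V_k)(\mu)\le2\Rad_n$.
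\end{proof}

We will also use Jensen's inequality in the form
\begin{equation}\label{eq:jensen}
\Psi(\mu+sQ)\le\int\Psi(\mu+s\delta_x)\,Q(dx),\qquad s\in\R,\ Q\in\P(E).
\end{equation}
It holds for finitely supported $Q$ by convexity, and both sides are weakly continuous in $Q$.

\subsection{Doubling the variables}

\begin{proposition}\label{pr:comp}
Let $F$ be $L$-Lipschitz for $\|\cdot\|_\G$, let $(\K,\eta)$ dominate $\rho$ on $B_{2L}$, and put $C_0:=2L+|\rho(0)|$. Let $v$ be an $a$-subsolution and $w$ a $b$-supersolution, with $a,b\ge n$. Then
\[
v(m)-w(m')\le C_0\|m-m'\|_\G+6L\,\Rad_n(\G,\K)+\eta,\qquad m\in\M_a,\ m'\in\M_b.
\]
\end{proposition}

\begin{proof}
Subtract $\rho(0)$ from $\rho$, and $(1-|\cdot|)\rho(0)$ from $v$ and $w$. Since $1\in\G$, we have $\big||m|-|m'|\big|\le\|m-m'\|_\G$, so it suffices to treat the case $\rho(0)=0$. Fix $\lambda>\eta+4L\Rad_n$ and set
\[
\Phi(m,m'):=v(m)-w(m')-2L\Psi(m-m')-\lambda(1-|m|).
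\]
The claim follows from $\Psi\le\|\cdot\|_\G+\Rad_n$ once we show that $\Phi\le0$.

If $|m'|=1$, then \eqref{eq:iter} with $\varphi=0$ gives
\[
v(m)-w(m')\le\sup_QF\big(m+(1-|m|)Q\big)-F(m')\le2L\|m-m'\|_\G,
\]
so $\Phi(m,m')\le0$. The case $|m|=1$ is symmetric.

Suppose that $\sup\Phi>0$, and note that this supremum is finite. Given $\delta>0$, choose $(m,m')$ with $\Phi(m,m')>\max\{0,\sup\Phi-\delta\}$. Then $|m|,|m'|<1$. With $\mu=m-m'$, define
\[
\varphi_+(x):=2La\big[\Psi(\mu+\delta_x/a)-\Psi(\mu)\big],\qquad
\varphi_-(x):=2Lb\big[\Psi(\mu)-\Psi(\mu-\delta_x/b)\big].
\]
Both functions belong to $B_{2L}$. For any $Q\in\P(E)$, the numbers $\Phi(m+Q/a,m')$ and $\Phi(m,m'+Q/b)$ are at most $\Phi(m,m')+\delta$. Together with \eqref{eq:jensen}, this yields
\begin{align*}
v(m+Q/a)-v(m)&\le\big(\la\varphi_+,Q\ra-\lambda\big)/a+\delta,\\
w(m'+Q/b)-w(m')&\ge\la\varphi_-,Q\ra/b-\delta.
\end{align*}
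Testing $v(m)\le\overline T_{1/a}v(m)$ with $\varphi_+$ gives $\rho(\varphi_+)\ge\lambda-a\delta$. Testing $w(m')\ge\underline T_{1/b}w(m')$ with $\varphi_-$ gives $\rho(\varphi_-)\le b\delta$.

Difference quotients of a convex function are monotone, and $a,b\ge n$. Hence
\[
\varphi_+(x)-\varphi_-(x)\le2Ln\big[\Psi(\mu+\delta_x/n)+\Psi(\mu-\delta_x/n)-2\Psi(\mu)\big].
\]
By domination and \eqref{eq:second},
\[
\lambda-(a+b)\delta\le\rho(\varphi_+)-\rho(\varphi_-)\le\eta+4L\Rad_n.
\]
For small $\delta$ this contradicts the choice of $\lambda$.
\end{proof}

\section{The abstract Sanov-type theorem}\label{sec:abstract}

Throughout this section $\rho$ is admissible.

\subsection{Lipschitz functionals}

\begin{proposition}\label{pr:lip}
Let $F$ be $L$-Lipschitz for $\|\cdot\|_\G$. Then \eqref{eq:HJ} has a solution $u=u^F$, which lies above every subsolution and below every supersolution, and is therefore unique. It is $C_0$-Lipschitz for $\|\cdot\|_\G$, formula \eqref{eq:game} holds, and $e_n:=\sup_{\M_n}|u_n-u|\to0$. If $(\K,\eta)$ dominates $\rho$ on $B_{2L}$, then
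\begin{equation}\label{eq:error}
e_n\le6L\,\Rad_n(\G,\K)+\eta .
\end{equation}
\end{proposition}

\begin{proof}
Let $\beta_n$ be the infimum of the right side of \eqref{eq:error} over dominating pairs. By Lemma \ref{lem:finite}, $\beta_n\to0$. For $m\in\M$, let $m^{(n)}$ be the multiple of $m$ with mass $\lfloor n|m|\rfloor/n$. Proposition \ref{pr:comp} gives
\[
|u_a(m^{(a)})-u_b(m'^{(b)})|\le C_0\big(\|m-m'\|_\G+2/n\big)+\beta_n,\qquad a,b\ge n.
\]
So $u_n(m^{(n)})$ converges uniformly to a $C_0$-Lipschitz function $u$, and $e_n\to0$. Write \eqref{eq:iter} for $u_n$ at $m^{(n)}$, with $j=\lfloor nh\rfloor$ and $\varphi$ fixed, and let $n\to\infty$. The convergence is uniform in $Q$, so $u$ is a solution. Its restriction to $\M_n$ is an $n$-subsolution and an $n$-supersolution, so Proposition \ref{pr:comp} gives \eqref{eq:error}.

Let $v$ be a subsolution, $w$ a supersolution, and $|m|<1$. Choose $h\in(0,1/n]$ with $n(|m|+h)\in\Z$. Testing with $\varphi=0$,
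\[
v(m)-w(m)\le\sup_{Q,Q'}\big\{v(m+hQ)-w(m+hQ')\big\}\le2C_0/n+\beta_n\to0 .
\]

Finally, define $v_N$ on $\M_N$ by $v_N=F$ on $\P(E)$ and $v_N=\overline T_{1/N}v_N$ elsewhere. It is bounded by \eqref{eq:mono}, and $v_N(0)$ is the $N$-th term of the infimum in \eqref{eq:game}. Induction gives $v_N\ge u$, and Proposition \ref{pr:comp} gives $v_N\le u+\beta_N$.
\end{proof}

\subsection{Continuous functionals}

The abstract form of (S) is:
\begin{itemize}
\item[(S$'$)] There are $\kappa\in\{-1,0,1\}$ and an admissible $\bar\rho$ such that, for $\varphi,\psi\in\BL(E)$ and $\theta\in(0,1)$,
\[
\rho((1-\kappa\theta)\varphi+\theta\psi)\le(1-\kappa\theta)\rho(\varphi)+\theta\bar\rho(\psi).
\]
\end{itemize}
We use it in the way convexity is used in the $\theta$-method of Briand and Hu \cite{BH}. For $F\in C_b(\P(E))$, the $j$-Lipschitz envelopes
\[
F_j(Q):=\inf_{Q'}\{F(Q')+j\|Q-Q'\|_*\},\qquad F^j(Q):=\sup_{Q'}\{F(Q')-j\|Q-Q'\|_*\}
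\]
satisfy $F_j\uparrow F$ and $F^j\downarrow F$.

\begin{theorem}\label{th:abstract}
Let $F\in C_b(\P(E))$. Assume that $F$ is uniformly continuous or that $\rho$ satisfies (S$'$). Then \eqref{eq:HJ} has a unique solution $u$. It is continuous, $u^{F_j}\uparrow u$ and $u^{F^j}\downarrow u$, and \eqref{eq:game} holds. Moreover $u_n(m_n)\to u(m)$ whenever $\M_n\ni m_n\to m$.
\end{theorem}

\begin{proof}
The main point is that
\begin{equation}\label{eq:gap}
u^{F^j}(m)-u^{F_j}(m)\to0,\qquad m\in\M.
\end{equation}
If $F$ is uniformly continuous, the difference is at most $\|F^j-F_j\|_\infty\to0$.

Assume (S$'$), and let $\bar u$ denote solutions associated with $\bar\rho$. We may suppose $s:=1-|m|>0$. For Lipschitz $G$ and $G'$, induction in \eqref{eq:scheme} and passage to the limit give
\[
u^{(1-\kappa\theta)G+\theta G'}\le(1-\kappa\theta)u^G+\theta\bar u^{G'}.
\]
Take $G=F_j$ and $G'=\Delta_j+\kappa F_j$, where $\Delta_j:=(F^j-F_j)/\theta\downarrow0$. We obtain
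\[
u^{F^j}-u^{F_j}\le\theta\big(2\|F\|_\infty+|\rho(0)|+\bar u^{\Delta_j}\big).
\]
Since $\theta$ is arbitrary, it is enough to prove that $\limsup_j\bar u^{\Delta_j}(m)\le|\bar\rho(0)|+1$.

Put $\psi_0=0$ and $\psi_i=\psi_{i-1}+i^2(\dd(\cdot,K_i)\wedge1)$. By the continuity of $\bar\rho$, the finite sets $K_i$ can be chosen so that $\bar\rho(\psi_i)\le\bar\rho(\psi_{i-1})+2^{-i}$. Testing the subsolution inequality with $\psi_j$ and $h=s$ gives
\[
\bar u^{\Delta_j}(m)\le|\bar\rho(0)|+1+a_j,\qquad a_j:=\sup_Q\big\{\Delta_j(m+sQ)-s\la\psi_j,Q\ra\big\}.
\]
The sequence $a_j$ decreases. Suppose $a_j>\delta>0$ for all $j$. Then there are $Q_j$ with $\Delta_j(m+sQ_j)>\delta$ and $\la\psi_j,Q_j\ra\le C:=\|\Delta_1\|_\infty/s$. Thus $Q_j(\dd(\cdot,K_i)>1/i)\le C/i$ for $j\ge i$. As $E$ is complete and separable, $(Q_j)$ is tight. Dini's theorem now gives $\Delta_j(m+sQ_j)\to0$, a contradiction. This proves \eqref{eq:gap}.

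Let $u$ be the common limit of $u^{F_j}$ and $u^{F^j}$. It is both lower and upper semicontinuous, and it equals $F$ on $\P(E)$. It is a solution, because
\[
u^{F_j}\le\overline T_hu^{F_j}\le\overline T_hu,\qquad u^{F^j}\ge\underline T_hu^{F^j}\ge\underline T_hu.
\]
Any solution lies between $u^{F_j}$ and $u^{F^j}$ by Proposition \ref{pr:lip}, so it equals $u$. The remaining claims follow from the Lipschitz case, since $u_n^F$ and the right side of \eqref{eq:game} are increasing in $F$.
\end{proof}

\subsection{Two explicit formulas}

We use Fan's minimax theorem \cite{Fan} in the following form. If $A$ is compact and convex, $B$ is convex, and $f:A\times B\to\R$ is concave and upper semicontinuous on $A$ and convex on $B$, then $\max_A\inf_Bf=\inf_B\max_Af$.

\begin{proposition}\label{pr:formulas}
Let $F\in C_b(\P(E))$, and write $s=1-|m|$.
\begin{enumerate}[(i)]
\item Suppose $\rho(\varphi)=\sup_Q(\la\varphi,Q\ra-\alpha(Q))$ on $\BL(E)$, with $\alpha:\P(E)\to\R\cup\{\infty\}$ convex. Then (S$'$) holds, and
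\[
u(m)=\sup_{\alpha(Q)<\infty}\{F(m+sQ)-s\alpha(Q)\}.
\]
\item In Theorem \ref{th:abstract}, suppose $F$ is convex. Put $\ell_\psi(m):=\la\psi,m\ra+s\rho(\psi)-F^*(\psi)$. Then $u^{F_j}=\sup_{\psi\in B_j}\ell_\psi$, and hence $u=\sup_{\psi\in\BL(E)}\ell_\psi$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) As $\rho$ is convex, (S$'$) holds with $\kappa=1$ and $\bar\rho=\rho$. Let $U$ be the proposed expression. It is bounded because $\inf\alpha=-\rho(0)$. If $\alpha(Q)<\infty$ and $0<h\le s$, convexity of $\alpha$ gives
\[
F(m+sQ)-s\alpha(Q)\le U(m+hQ)-h\alpha(Q)\le U(m).
\]
For every $\varphi$ we have $\rho(\varphi)-\la\varphi,Q\ra\ge-\alpha(Q)$, so the first inequality gives $U\le\overline T_hU$. For every $\varphi$ and $\delta>0$, some $Q$ satisfies $\rho(\varphi)-\la\varphi,Q\ra\le\delta-\alpha(Q)$, so the second gives $\underline T_hU\le U$. By uniqueness, $U=u$.

(ii) Let $U=\sup_{\psi\in B_j}\ell_\psi$. The minimax theorem with $A=B_j$ shows that $U=F_j$ on $\P(E)$. We have
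\begin{equation}\label{eq:affine}
\ell_\psi(m+hQ)+h(\rho(\varphi)-\la\varphi,Q\ra)=\ell_\psi(m)+h\big[\la\psi-\varphi,Q\ra-\rho(\psi)+\rho(\varphi)\big].
\end{equation}
By \eqref{eq:mono}, the supremum of the bracket over $Q$ is nonnegative. Hence $U$ is a subsolution.

For the other inequality fix $\varphi$, and apply the minimax theorem to the integral of \eqref{eq:affine} against $\pi(d\psi)$, with $\pi\in A=\P(B_j)$. This is allowed since $\psi\mapsto\ell_\psi(m)$ is bounded and upper semicontinuous on $B_j$. Writing $\bar\psi=\int\psi\,d\pi\in B_j$ and using \eqref{eq:mono}, we find a $\pi$ such that
\[
\inf_Q\big\{U(m+hQ)+h(\rho(\varphi)-\la\varphi,Q\ra)\big\}\le\int\ell_\psi(m)\,d\pi+h\Big[\rho(\bar\psi)-\int\rho(\psi)\,d\pi\Big].
\]
With this $\pi$ fixed, the right side is affine in $h\in[0,s]$. At $h=0$ it is at most $U(m)$. At $h=s$ it is at most $\ell_{\bar\psi}(m)\le U(m)$, because $F^*(\bar\psi)\le\int F^*\,d\pi$. So $U$ is a supersolution, and $U=u^{F_j}$.
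\end{proof}

\begin{remark}
If $\alpha$ is convex and proper with weakly compact sub-level sets, the functional $\rho$ in (i) is admissible. Indeed, for $\varphi\in B_R$ the supremum can be restricted to one sub-level set, which is tight, and pointwise convergence in $B_R$ is uniform on compact sets. Thus Theorem \ref{th:abstract} contains the Laplace principle of \cite[Theorem 1.1]{Lacker}.
\end{remark}

\section{BSDE scaling limits}\label{sec:bsde}

From now on $E=\C$ and $\rho=\rho^H$, which is admissible by Lemma \ref{lem:adm}. Put
\[
L_{n,k}:=\frac1n\sum_{i\le k}\delta_{W_{(n,i)}},\qquad D_n:=\max_{k\le n}\Big\|L_{n,k}-\frac knP\Big\|_\G.
\]
For fixed $n$ the $W_{(n,i)}$ are independent with law $P$. Symmetrization and L\'evy's maximal inequality each cost a factor $2$, and give
\begin{equation}\label{eq:Dn}
\E D_n\le4\Rad_n(\G,\{P\}).
\end{equation}

\begin{lemma}\label{lem:link}
Let $F$ be $L$-Lipschitz for $\|\cdot\|_\G$. Then $Y_n(k/n)=u_n(L_{n,k})$ for $0\le k\le n$, and
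\[
\sup_{t\in[0,1]}|Y_n(t)-u(tP)|\le e_n+C_0D_n+(2C_0+\|H\|_0)/n .
\]
\end{lemma}

\begin{proof}
Since $F(L_n)\in\BL(\C)$, the process $Y_n$ is the solution with bounded $Z_n$. The identity is clear for $k=n$. Assume it for some $k\ge1$, and put $\varphi_m(x)=nu_n(m+\delta_x/n)$ for $|m|=(k-1)/n$. These functions are uniformly bounded and $L$-Lipschitz. The pair
\[
s\mapsto(nY_n,\sqrt nZ_n)\big((k-1+s)/n\big)
\]
solves the BSDE with generator $H$, driven by $W_{(n,k)}$, with terminal value $\varphi_{L_{n,k-1}}(W_{(n,k)})$.

Choose an $\F_{(k-1)/n}$-measurable random measure $\zeta$ with countably many values, each of mass $(k-1)/n$, such that $\|\zeta-L_{n,k-1}\|_*\le\delta$. On each event $\{\zeta=m\}$, evaluate $(Y^{\varphi_m},Z^{\varphi_m})$ along the path $W_{(n,k)}$. This gives a second solution with bounded $Z$. Its terminal value is $\varphi_\zeta(W_{(n,k)})$ and its initial value is $\rho(\varphi_\zeta)=nu_n(\zeta)$. The two terminal values differ by at most $nL\delta$. By Lemma \ref{lem:stab} so do the initial values, whence $|Y_n((k-1)/n)-u_n(L_{n,k-1})|\le2L\delta$. Letting $\delta\downarrow0$ completes the induction.

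It follows that $|Y_n(k/n)-u(L_{n,k-1})|\le e_n+C_0/n$. On $[(k-1)/n,k/n]$, use Lemma \ref{lem:stab} to compare $Y_n$ with the solution $u(L_{n,k-1})+\int_t^{k/n}H_n(s,0)\,ds$, for which $Z=0$. On this interval we obtain
\[
|Y_n(t)-u(L_{n,k-1})|\le e_n+(C_0+\|H\|_0)/n .
\]
Finally, $u$ is $C_0$-Lipschitz and $\|L_{n,k-1}-tP\|_\G\le D_n+1/n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
By Lemma \ref{lem:adm}, (S) implies (S$'$), so Theorem \ref{th:abstract} provides $u$ and \eqref{eq:game}.

Take $\G=B_1$. By \eqref{eq:Dn} and Lemma \ref{lem:finite}(ii), $\E D_n\to0$. Changing one $W_{(n,i)}$ changes $D_n$ by at most $2/n$, so the bounded differences inequality gives $P(D_n>\E D_n+\delta)\le e^{-n\delta^2/2}$. Hence $D_n\to0$ a.s., and Lemma \ref{lem:link} proves the theorem for Lipschitz $F$.

In general $Y_n$ lies between the solutions for $F_j$ and $F^j$. So a.s., for every $j$,
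\[
\limsup_n\sup_t|Y_n(t)-u(tP)|\le\sup_t\,(u^{F^j}-u^{F_j})(tP).
\]
The right side tends to $0$ by \eqref{eq:gap} and Dini's theorem.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:formulas}]
For (i), Lemma \ref{lem:convex} shows that Theorem \ref{th:main} applies, and that $\rho^{g^*}$ is the conjugate of $\alpha^g$, extended by $+\infty$ outside $\{Q\ll P\}$. The function $\alpha^g$ is convex by \cite[Lemma 4.3]{BLT}. Now use Proposition \ref{pr:formulas}(i). Part (ii) is Proposition \ref{pr:formulas}(ii).
\end{proof}

\section{Proofs of the rates of convergence}\label{sec:rates}

For \eqref{eq:hilbert}, take $\G=\{1\}\cup\{e\cdot\pi:|e|\le1\}$ and $(\K,\eta)=(\P(\C),0)$. Orthogonality gives $\Rad_n\le\sqrt{2/n}$. Since $6\sqrt2<9$, the bound follows from \eqref{eq:error} and $Y_n(0)=u_n(0)$.

For Theorem \ref{th:rates} we use the convex sets
\[
\K_\Lambda:=\big\{Q\ll P:\E[(dQ/dP)^2]\le e^{\Lambda^2}\big\}.
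\]
They contain $P$, and $\la\varphi,Q\ra\le e^{\Lambda^2/2}\|\varphi\|_{L^2(P)}$ for $Q\in\K_\Lambda$.

\subsection{Upper bounds}

By Lemma \ref{lem:adm}, $(\K_\Lambda,0)$ dominates $\rho$ on $B_{2L}$ for some $\Lambda=\Lambda(H,L,d)$. In view of \eqref{eq:error}, \eqref{eq:Dn} and Lemma \ref{lem:link}, it suffices to show that $\Rad_n(\G,\K_\Lambda)\le Cr_n$.

\emph{Case (a).} For $N\ge2$ there is a set $K\subset\C$ of at most $N$ paths such that
\[
\E\min_{\omega\in K}\|W-\omega\|_\infty^2\le C/\log N .
\]
This is \cite[Theorem 1.1 and the following remark]{DS}, applied to each coordinate. Lemma \ref{lem:finite}(ii) with $N=\lceil\sqrt n\,\rceil$ gives the claim.

\emph{Case (b).} We adapt the Fourier argument of Bobkov and Ledoux \cite{BL}. For $j\in\Z^d$, let $I_j=j+[-1,1]^d$ and $\chi_j(x)=\prod_i(1-|x_i-j_i|)^+$, so that $\sum_j\chi_j=1$. Put $p_j=\sup_{Q\in\K_\Lambda}Q(W(1)\in I_j)$. Gaussian tails give $\sum_j\sqrt{p_j}\le C$.

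Let $\varphi\in B_1(\R^d)$, and let $\psi$ be the $2$-periodic extension of $\chi_j\varphi|_{I_j}$. It is bounded and $C$-Lipschitz, so its coefficients in the basis $\mathrm e_k(x)=e^{i\pi k\cdot x}$ satisfy $\sum_k(1+|k|^2)|\hat\psi(k)|^2\le C$. Its Gaussian smoothing $\sum_ke^{-\tau|k|^2}\hat\psi(k)\mathrm e_k$ is uniformly within $C\sqrt\tau$ of $\psi$.

For a sequence as in the definition of $\Rad_n$, let $\mu=\frac1n\sum_l\epsilon_l\delta_{X_l(1)}$, and let $\mu_j$ be its restriction to $I_j$. By Cauchy--Schwarz,
\[
|\la\chi_j\varphi,\mu\ra|\le C\sqrt\tau\,\|\mu_j\|_{TV}+C\Big(\sum_{k\in\Z^d}\frac{e^{-2\tau|k|^2}}{1+|k|^2}\,|\la\mathrm e_k,\mu_j\ra|^2\Big)^{1/2}.
\]
The right side does not involve $\varphi$. We have $\E\|\mu_j\|_{TV}\le p_j$ and, by orthogonality, $\E|\la\mathrm e_k,\mu_j\ra|^2\le p_j/n$. Summing over $j$,
\[
\Rad_n\le C\big(\sqrt\tau+\sqrt{S(\tau)/n}\,\big),\qquad S(\tau):=\sum_{k\in\Z^d}\frac{e^{-2\tau|k|^2}}{1+|k|^2}.
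\]
For $\tau\le1$, $S(\tau)$ is at most $C$, $C\log(2/\tau)$ or $C\tau^{1-d/2}$, according as $d=1$, $d=2$ or $d\ge3$. Take $\tau=n^{-2/\max(d,2)}$.

\subsection{Lower bounds}

Choose $\Lambda$ such that $(\K_\Lambda,0)$ dominates $\rho$ on $B_1$, and let
\[
F(Q):=\inf_{Q'\in\K_\Lambda}\|Q-Q'\|_\G.
\]
This function is convex and $1$-Lipschitz, so $F=F_1$. For $\psi\in B_1$ we have $F^*(\psi)\ge\sup_{Q\in\K_\Lambda}\la\psi,Q\ra\ge\rho(\psi)-\rho(0)$. Proposition \ref{pr:formulas}(ii) therefore gives $u(0)\le\rho(0)$. On the other hand, $Y_n(0)\ge\rho(0)+\inf_\omega F(L_n(\omega))$ by monotonicity.

Fix $n$ paths with empirical measure $\nu$. Let $A$ be the union of the balls of radius $\varepsilon\le1$ around them, where in case (b) we measure only the distance between endpoints. Test with the distance to these paths, truncated at $1$. This gives
\[
F(\nu)\ge\varepsilon\big(1-e^{\Lambda^2/2}P(A)^{1/2}\big).
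\]
In case (a), Anderson's inequality and the small ball estimate $P(\|W\|_\infty\le\varepsilon)\le\frac4\pi e^{-\pi^2/(8\varepsilon^2)}$ give $P(A)\le\frac4\pi n^{1-\pi^2/8}\to0$ for $\varepsilon=r_n$. In case (b) with $d\ge3$, we have $P(A)\le Cn\varepsilon^d$, and we take $\varepsilon=cn^{-1/d}$ with $c$ small.

Lastly, in case (b) with $d\le2$, let $H=0$ and $F(Q)=\|Q-P\|_\G$. Then $Y_n(0)=\E F(L_n)$ and $u(0)=0$. For $d=1$, apply the central limit theorem to one nonconstant test function. For $d=2$, map $\R^2$ to the unit square by the Gaussian distribution function in each coordinate. This map is $1$-Lipschitz, so $F(L_n)$ is at least the $1$-Wasserstein distance between the uniform law on the square and the empirical measure of $n$ uniform points. The expectation of that distance is at least $c\sqrt{\log n/n}$ by \cite{AKT}. This completes the proof of Theorem \ref{th:rates}.\hfill\qedsymbol

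\section{The counterexample}\label{sec:counter}

Here $H(z)=\frac12(z_1^2-z_2^2)$. We write $W(1)=(X,X')$ and let $\gamma$ be the standard Gaussian law on $\R$. For $a,b\in\BL(\R)$, the process $\log\E[e^{a(X)}|\F_t]-\log\E[e^{b(X')}|\F_t]$ solves the BSDE with bounded $Z$. Hence
\begin{equation}\label{eq:sep}
\rho\big(a(X)-b(X')\big)=\log\int e^a\,d\gamma-\log\int e^b\,d\gamma .
\end{equation}
One may think of two players who pay to push their own coordinates past thresholds $x_1<x_2<\cdots$, equal bids costing nothing on balance. We arrange that the parity of the highest threshold within reach decides the winner.

\begin{proof}[Proof of Theorem \ref{th:counter}]
The thresholds $0<x_k\uparrow\infty$ will be chosen in Step 3. Put $h_0\equiv1$ and $M_0=0$. For $k\ge1$ put
\[
h_k(x):=(x-x_k)^+\wedge1,\qquad p_k:=\gamma([x_k+1,\infty)),\qquad M_k:=2^{k+3}/p_k.
\]
For $k\ge0$ define
\begin{align*}
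\varphi_k&:=-1+2h_k(X)+M_k\big(h_k(X)-h_k(X')\big),\\
\psi_k&:=1-2h_k(X')+M_k\big(h_k(X)-h_k(X')\big),
\end{align*}
and let $\underline G_K(Q):=\min_{0\le k\le K}\la\varphi_k,Q\ra$ and $\overline G_K(Q):=\max_{0\le k\le K}\la\psi_k,Q\ra$. Set $G_0=1$ and
\[
G_K:=\begin{cases}G_{K-1}\vee\underline G_K&\text{if $K$ is even},\\ G_{K-1}\wedge\overline G_K&\text{if $K$ is odd}.\end{cases}
\]
Each $G_K$ is Lipschitz and depends only on $x_1,\dots,x_K$. Since $\varphi_0=1$ and $\psi_0=-1$, we have $|G_K|\le1$.

\emph{Step 1: $F:=\lim_KG_K$ exists and is locally Lipschitz.} The open sets
\[
O_k:=\{Q:\la h_k(X)+h_k(X'),Q\ra<1\},\qquad k\ge1,
\]
cover $\P(\C)$. On $O_k$ we have $\la\varphi_k,Q\ra<\la\psi_k,Q\ra$. So the intervals $[\underline G_K(Q),\overline G_K(Q)]$ are nonempty for $K\ge k$, and they increase with $K$. One of the steps $k$ and $k+1$ takes a maximum with a left endpoint, and the other takes a minimum with a right endpoint. Thus $G_{k+1}(Q)\in[\underline G_{k+1}(Q),\overline G_{k+1}(Q)]$, and later steps change nothing. Hence $F=G_{k+1}$ on $O_k$.

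If $Q(|W(1)|\le x_{K+1})=1$, then $\la\varphi_k,Q\ra=-1$ and $\la\psi_k,Q\ra=1$ for all $k>K$. Therefore
\begin{equation}\label{eq:local}
F(Q)=G_K(Q)\qquad\text{if }Q(|W(1)|\le x_{K+1})=1.
\end{equation}

\emph{Step 2: $(-1)^Ku^{G_K}(0)\ge3/4$.} For a probability vector $\theta=(\theta_0,\dots,\theta_K)$, put $\varphi_\theta=\sum\theta_k\varphi_k$, $\psi_\theta=\sum\theta_k\psi_k$ and $f=\sum\theta_kM_kh_k$. Let $\gamma^f$ be the probability measure proportional to $e^f\gamma$. By \eqref{eq:sep} and Jensen's inequality,
\[
\rho(\varphi_\theta)=-\rho(\psi_\theta)=1+\log\int e^{-2\sum_k\theta_k(1-h_k)}\,d\gamma^f\ge1-2\sum_{k=1}^K\theta_k\int(1-h_k)\,d\gamma^f .
\]
All the $h_j$ are nondecreasing. So $\int e^fd\gamma\ge p_ke^{f(x_k+1)}$, and on $\{h_k<1\}$ we have $f\le f(x_k+1)-\theta_kM_k(1-h_k)$. It follows that
\[
\theta_k\int(1-h_k)\,d\gamma^f\le\frac1{p_k}\sup_{s\ge0}se^{-M_ks}\le2^{-k-3},
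\]
and so $\rho(\varphi_\theta)=-\rho(\psi_\theta)\ge3/4$.

Let $K$ be even, and put $v(m):=\min_{k\le K}\la\varphi_k,m\ra+\frac34(1-|m|)$. For $\varphi\in\BL(\C)$, the minimax theorem and \eqref{eq:mono} give
\[
\sup_Q\min_{k\le K}\la\varphi_k-\varphi,Q\ra=\min_\theta\sup(\varphi_\theta-\varphi)\ge\tfrac34-\rho(\varphi).
\]
Since $v(m+hQ)\ge v(m)+h(\min_k\la\varphi_k,Q\ra-\frac34)$, this shows $v\le\overline T_hv$. Also $v=\underline G_K\le G_K$ on $\P(\C)$. By Proposition \ref{pr:lip}, $u^{G_K}(0)\ge v(0)=3/4$. For odd $K$, the same argument shows that $\max_{k\le K}\la\psi_k,m\ra-\frac34(1-|m|)$ is a supersolution, so $u^{G_K}(0)\le-3/4$.

\emph{Step 3: choice of the thresholds.} Let $x_1=1$, and suppose $x_1,\dots,x_K$ have been chosen. By Step 2 and Theorem \ref{th:main}, there is $n=n_K\ge K$ such that $\xi:=G_K(L_n)$ satisfies $(-1)^K\rho^{H_n}(\xi)>1/2$. The functions
\[
\chi_x:=\Big(\max_{k\le n}|W_{(n,k)}(1)|-x+1\Big)^+\wedge1
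\]
are uniformly Lipschitz and tend to $0$ pointwise as $x\to\infty$. Since $\rho^{H_n}$ is admissible, we can choose $x_{K+1}\ge x_K+1$ such that $(-1)^K\rho^{H_n}(\xi\pm2\chi_{x_{K+1}})>1/2$ for both signs.

Whatever the later thresholds are, \eqref{eq:local} gives $|F(L_n)-\xi|\le2\chi_{x_{K+1}}$. So every generalized solution satisfies $(-1)^KY_{n_K}(0)>1/2$.
\end{proof}

\appendix

\section{Proofs of properties of $\rho^H$}

Let $H$ satisfy (A) and fix $r>0$. The generators
\begin{equation}\label{eq:Hj}
H^j(t,z):=\min_{|z'|\le r}\big\{(-j)\vee(H(t,z')\wedge j)+j|z-z'|\big\}
\end{equation}
are $j$-Lipschitz in $z$ and bounded at $z=0$. They satisfy $\|H^j\|_r\le\|H\|_r$, and $\|H-H^j\|_r\to0$ by dominated convergence. The next lemma holds in any filtration in which $W$ is a Brownian motion.

\begin{lemma}\label{lem:stab}
On $[t_0,t_1]\subset[0,1]$, let $dY=-a\,dt+Z\,dW$ and $dY'=-a'\,dt+Z'\,dW$, with square-integrable terminal values. Assume $|Z|,|Z'|\le r$, $a\le H(\cdot,Z)$ and $a'\ge H(\cdot,Z')$. Let $H'$ satisfy (A) and be $\Lambda$-Lipschitz in $z$ on $\{|z|\le r\}$. Then there is $Q\sim P$ with $\E[(dQ/dP)^2]\le e^{\Lambda^2}$ such that
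\[
Y(t)-Y'(t)\le\E^Q[Y(t_1)-Y'(t_1)\,|\,\F_t]+2\|H-H'\|_r,\qquad t\in[t_0,t_1].
\]
In particular, $Y(t)-Y'(t)\le\|(Y(t_1)-Y'(t_1))^+\|_{L^\infty}$.
\end{lemma}

\begin{proof}
Write $H'(t,Z)-H'(t,Z')=q\cdot(Z-Z')$ with $q$ progressive and $|q|\le\Lambda$. Let $dQ/dP$ be the stochastic exponential of $\int q\,dW$. Then
\[
a-a'\le q\cdot(Z-Z')+2\sup_{|z|\le r}|H-H'|(\cdot,z),
\]
and $\int(Z-Z')(dW-q\,dt)$ is a $Q$-martingale. Take conditional expectations. For the last claim use $H'=H^j$ and let $j\to\infty$.
\end{proof}

\begin{lemma}\label{lem:exist}
If $\xi$ is bounded and $R$-Lipschitz, then \eqref{eq:bsde} has a unique solution with bounded $Z$. It satisfies $|Z|\le\sqrt d\,R$, and $Y$ is increasing in $\xi$.
\end{lemma}

\begin{proof}
Uniqueness and monotonicity follow from Lemma \ref{lem:stab}. Let $r=\sqrt d\,R$. For a deterministic generator which is Lipschitz in $z$, bounded at $z=0$ and independent of $y$, Cheridito and Nam \cite[Theorem 2.2 and Proposition 3.2]{CN} show that there is a solution whose $Z$ has all coordinates bounded by $R$. Let $(Y^j,Z^j)$ be this solution for the generator \eqref{eq:Hj}.

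Comparing $Y^j$ with $Y^k(t)\pm\int_t^1\sup_{|z|\le r}|H^j-H^k|(s,z)\,ds$ gives $|Y^j-Y^k|\le\|H^j-H^k\|_r$. It\^o's formula for $(Y^j-Y^k)^2$ then gives
\[
\E\int_0^1|Z^j-Z^k|^2dt\le4\|H\|_r\|H^j-H^k\|_r.
\]
The limit $(Y,Z)$ satisfies $|Z|\le r$, and it solves \eqref{eq:bsde} by dominated convergence.
\end{proof}

\begin{lemma}\label{lem:adm}
The functional $\rho^H$ is admissible, and it satisfies (S$'$) if $H$ satisfies (S). If $H$ is $\Lambda$-Lipschitz in $z$ on $\{|z|\le\sqrt d\,R\}$, then $(\K_\Lambda,0)$ dominates $\rho^H$ on $B_R$.
\end{lemma}

\begin{proof}
Monotonicity was just shown, and adding a constant to $\xi$ adds it to $Y$. For $\xi,\xi'\in B_R$ and $r=\sqrt d\,R$, Lemma \ref{lem:stab} gives
\[
|\rho^H(\xi)-\rho^H(\xi')|\le e^{j^2/2}\|\xi-\xi'\|_{L^2(P)}+2\|H-H^j\|_r
\]
for every $j$. This proves continuity on $B_R$. The choice $H'=H$ gives domination.

Under (S), let $Y$ and $\bar Y$ solve the equations with data $(H,\varphi)$ and $(\bar H,\psi)$. Then $(1-\kappa\theta)Y+\theta\bar Y$ satisfies the hypotheses on $Y'$ in Lemma \ref{lem:stab}. This gives (S$'$) with $\bar\rho=\rho^{\bar H}$.
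\end{proof}

\begin{lemma}\label{lem:convex}
Let $g$ satisfy (TI). Then $H=g^*$ satisfies (A) and (S), and $\rho^H(\xi)=\sup_{Q\ll P}(\E^Q[\xi]-\alpha^g(Q))$ for $\xi\in\BL(\C)$. For terminal values in $C_b(\C)$, the minimal supersolutions of \eqref{eq:bsde} and \eqref{eq:bsden} are generalized solutions.
\end{lemma}

\begin{proof}
Let $(q_i)$ be dense in $\mathcal R$, with $q_1=0$. Then $g^*$ is the increasing limit of
\[
\hat H^j(t,z):=\max_{i\le j}\,(q_i\cdot z-g(t,q_i)).
\]
It is at least $-g(t,0)$, and by superlinearity it is bounded above on bounded sets. Being finite and convex in $z$, it satisfies (A) and (S). Dini's theorem and dominated convergence give $\|g^*-\hat H^j\|_r\to0$ for every $r$.

For $\xi\in C_b(\C)$, the minimal supersolution is c\`adl\`ag and is given by
\[
\bar Y(t)=\esssup_Q\E^Q\Big[\xi-\int_t^1g(s,q^Q(s))\,ds\,\Big|\,\F_t\Big],
\]
where $Q\ll P$ and $Q=P$ on $\F_t$. This is \cite[Lemma A.2]{BLT}, which is based on \cite{DKRT}. In particular $\bar Y$ is increasing in $\xi$, so it suffices to show that $\bar Y=Y^\xi$ for $\xi\in\BL(\C)$.

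Let $|Z^\xi|\le r$. By Girsanov's theorem, the conditional expectation above equals
\[
Y^\xi(t)-\E^Q\Big[\int_t^1\big(g^*(s,Z^\xi)+g(s,q^Q)-q^Q\cdot Z^\xi\big)\,ds\,\Big|\,\F_t\Big].
\]
The integrand is nonnegative, so $\bar Y\le Y^\xi$. Choose $q^Q=0$ before time $t$, and afterwards let $q^Q(s)\in\{q_1,\dots,q_j\}$ attain $\hat H^j(s,Z^\xi(s))$. The integral is then at most $\|g^*-\hat H^j\|_r$, so $\bar Y\ge Y^\xi$.

The same argument applies to $H_n$, which is the conjugate of $g(nt-\lfloor nt\rfloor,q/\sqrt n)$, a function that again satisfies (TI).
\end{proof}

\end{document}
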